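\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Almost embedded minimal surfaces of fixed genus\\ with arbitrarily many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\geq 1$ and every even $k\geq 6$, we construct a complete minimal surface in $\R^3$ of finite total curvature, with genus $g$ and $k$ ends, which is both Alexandrov embedded and embedded outside a compact set. It becomes embedded when one compact annulus is removed. Hence neither the Hoffman-Meeks inequality nor the Meeks-P\'erez-Ros bounds on the number of ends and on the index extend to such surfaces, in any positive genus.
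\end{abstract}

\section{Introduction}

Let $\mathcal{E}$ be the class of complete, connected, embedded minimal surfaces in $\R^3$ with finite total curvature. The genus of a surface in $\mathcal{E}$ limits its number of ends. In this paper we ask how much of the embeddedness hypothesis this phenomenon requires, and we show that the two usual substitutes for embeddedness do not suffice, even when they are imposed together.

The main problem about the topology of the surfaces in $\mathcal{E}$ is the following one.

\begin{conjecture}[Hoffman-Meeks]\label{conj}
A surface in $\mathcal{E}$ with genus $g$ and $k$ ends satisfies $k\leq g+2$.
\end{conjecture}

Background can be found in the survey of Hoffman and Karcher~\cite{hk}. By results of Collin~\cite{col} and of Colding and Minicozzi~\cite{cm}, the class $\mathcal{E}$ contains every complete, connected, embedded minimal surface of finite topology with more than one end. In genus zero, Jorge and Meeks~\cite{jm} excluded three, four and five ends, and L\'opez and Ros~\cite{lr} proved the conjecture. Schoen~\cite{sc} showed that the catenoid is the only example with two ends. For arbitrary genus, Meeks, P\'erez and Ros~\cite{mpr} proved that the number of ends, and therefore the index of stability, is bounded by a constant that depends only on $g$. Examples of positive genus were found by Costa~\cite{co}, Hoffman and Meeks~\cite{hm}, Kapouleas~\cite{ka} and Traizet~\cite{tr1}.

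Embeddedness is commonly weakened in two ways. The first is to require it only outside a compact set. This keeps the ends parallel and ordered, and it is the property that Weber and Wolf~\cite{ww} established for their surfaces with $g+2$ ends. The second is Alexandrov embeddedness, studied for finite total curvature by Cos\'\i n and Ros~\cite{cr}: the surface is required to bound a properly immersed three-manifold, inside of which one can still use the maximum principle and solve Plateau problems. It is observed in~\cite{mpr} that there are immersed surfaces of genus zero with parallel catenoidal ends and arbitrarily large index, so some hypothesis of this kind is needed. We will impose both of them.

\begin{definition}
A complete, connected, orientable minimal immersion $X\colon M\to\R^3$ of finite total curvature is \emph{almost embedded} if $M$ is the boundary of a three-manifold $W$, and $X$ extends to a proper immersion $W\to\R^3$ which is injective outside a compact subset of $W$.
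\end{definition}

Every surface in $\mathcal{E}$ is almost embedded. Conversely, outside a large ball an almost embedded surface and the region that it bounds look exactly like those of a surface in $\mathcal{E}$. In particular, its ends are pairwise disjoint and their limit normals alternate. Our main result is the following.

\begin{theorem}\label{thm1}
For every integer $g\geq 1$ and every even integer $k\geq 6$, there exists an almost embedded minimal surface $X\colon M\to\R^3$ with genus $g$ and $k$ ends. Furthermore:
\begin{enumerate}
\item The ends are horizontal and have pairwise distinct logarithmic growths.
\item The self-intersection set consists of $k-2$ pairwise disjoint closed curves, along each of which two sheets cross transversely.
\item There is a compact annulus $T\subset M$, embedded by $X$ and foliated by horizontal convex curves, such that $X$ is injective on $M\setminus T$.
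\end{enumerate}
\end{theorem}

These surfaces are not embedded, and Conjecture~\ref{conj} is neither proved nor disproved here. What the theorem shows is that no bound at all for $k$ in terms of $g\geq 1$ follows from the behavior at infinity together with the existence of one of the two sides of the surface.

Chodosh and M\'aximo~\cite{chm} proved that a complete, two-sided, immersed minimal surface of genus $g$ with $k$ embedded ends has index at least $\frac13(2g+4k-5)$. This gives the following consequence of Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
For every $g\geq 1$, there exist almost embedded minimal surfaces of genus $g$ with arbitrarily large finite index of stability.
\end{theorem}

The proof of Theorem~\ref{thm1} uses Traizet's method of opening nodes~\cite{tr1}, to which the balancing condition below is due. In~\cite{tr1} the necks join consecutive planes. We need one neck that joins the lowest plane to the highest one, so we give a complete proof of the required gluing theorem, using the spinor representation (see Kusner and Schmitt~\cite{ks}). The group of $g$ necks that we use to raise the genus comes from the work of Traizet~\cite{tr2} and of Morabito and Traizet~\cite{mt} on adding handles to the Riemann minimal examples. The new ingredient is a balanced configuration in which the long neck closes up a finite chain of Riemann type.

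\section{Preliminaries.}

We identify $\R^3$ with $\C\times\R$ and write $X=(X_h,x_3)$. If $s_1,s_2$ are holomorphic functions of $w$ without common zeros, and
\[
\omega_1=s_1^2\,dw,\qquad \omega_2=s_2^2\,dw,\qquad \omega_3=s_1s_2\,dw,
\]
then every solution of
\begin{equation}\label{weier}
dX=(\omega_1-\ov{\omega_2},\ 2\re\omega_3)
\end{equation}
is a conformal minimal immersion with induced metric $(|s_1|^2+|s_2|^2)^2|dw|^2$. Up to an isometry of the sphere, its Gauss map is $G=s_2/s_1$.

\begin{definition}
A \emph{configuration} consists of \emph{levels} $0,\dots,n$ with \emph{heights} $\beta_0<\dots<\beta_n$, and of a finite set $E$ of \emph{necks} with pairwise distinct \emph{positions} $p_e\in\C$. Each neck $e$ joins an even level $u(e)$ to an odd level $v(e)$, and the resulting graph is connected. The signed size of $e$ is
\[
c_e=\beta_{u(e)}-\beta_{v(e)},
\]
and $I_e$ denotes the closed interval with endpoints $\beta_{u(e)},\beta_{v(e)}$. The \emph{forces} and the \emph{growths} are
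\[
F_e=\sum_{\substack{e'\neq e\\ u(e')=u(e)}}\frac{c_ec_{e'}}{p_e-p_{e'}}+\sum_{\substack{e'\neq e\\ v(e')=v(e)}}\frac{c_ec_{e'}}{p_e-p_{e'}},
\qquad
Q_j=\sum_{u(e)=j}c_e-\sum_{v(e)=j}c_e .
\]
The configuration is \emph{balanced} if all the $F_e$ vanish. It is \emph{symmetric} if there is an involution $e\mapsto\bar e$ of $E$ that preserves $u$ and $v$, such that $p=(p_e)$ lies in the real vector space
\[
\cS=\{\xi\in\C^E\mid \xi_{\bar e}=\ov{\xi_e}\mbox{ for all }e\}.
\]
Then $F=(F_e)$ lies in the hyperplane $\cS_0=\{\xi\in\cS\mid\sum\xi_e=0\}$. A symmetric balanced configuration is \emph{non-degenerate} if the map $(p,\beta)\mapsto F$, from an open subset of $\cS\times\R^{n+1}$ to $\cS_0$, is a submersion at that configuration.
\end{definition}

\begin{theorem}\label{glue}
Consider a symmetric, balanced, non-degenerate configuration with $Q_0<\dots<Q_n$. Then there exist $r>0$ and, for all small $t>0$, a complete, connected minimal immersion $X\colon M_t\to\R^3$ of finite total curvature and genus $|E|-n$, with $n+1$ embedded horizontal ends of logarithmic growths $2t(Q_j+o(1))$.

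Let $y=x_3/(4t\log(1/t))$, and let $Z_e$ be the closed solid vertical cylinder of radius $r/2$ centered at $p_e$. These cylinders are pairwise disjoint, and $M_t$ is covered by domains $S_0,\dots,S_n$ and compact annuli $A_e$, $e\in E$, with the following properties as $t\to0$.
\begin{enumerate}
\item The $S_j$ are embedded as pairwise disjoint graphs, ordered by $j$. The graph $X(S_j)$ meets every vertical line that is not interior to some $Z_e$ with $j\in\{u(e),v(e)\}$. On it, $y\to\beta_j$ uniformly over bounded subsets of $\C$.
\item Each $A_e$ is embedded, and $y(A_e)$ converges to $I_e$. If $J$ is a compact interval in the interior of $I_e$ and $t$ is small, then the sets $X(A_e)\cap\{y=s\}$, $s\in J$, form a smooth family of convex closed curves in the interior of $Z_e$.
\item $X^{-1}(Z_e)$ is contained in the union of $A_e$ with the $S_j$, $j\notin\{u(e),v(e)\}$. Points that are not mapped into any $Z_e$ lie in $S_0\cup\dots\cup S_n$.
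\item The self-intersection set of $X$ consists of pairwise disjoint, closed, transverse double curves $X(A_e)\cap X(S_j)$, one for each pair $(e,j)$ such that $\beta_j$ is interior to $I_e$.
\end{enumerate}
\end{theorem}

\begin{remark}
If every neck joins consecutive levels, then item~4 says that $M_t$ is embedded. This is the situation treated in~\cite{tr1}. The only new constraint on a longer neck is that its size equals the whole difference of heights that it spans.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{glue}]
Fix $\rho>0$ such that the positions are more than $10\rho$ apart. Our parameters are $(a,b,\kappa,\beta)\in\cS^3\times\R^{n+1}$, close to the \emph{central value} at which $a_e=p_e$, $b_e=-\ov{p_e}$, $\kappa_e=c_e$ and $\beta$ is the given vector of heights. Put $\tau_e=t\kappa_e$. All estimates below are uniform in the parameters.

Take one copy $\C_j$ of the complex $w$-plane for each level. For each neck $e$, use the coordinate $z_e=w-a_e$ on $\C_{u(e)}$ and the coordinate $z'_e=w-b_e$ on $\C_{v(e)}$. Remove the disks $|z_e|\leq|\tau_e|^2/\rho$ and $|z_e'|\leq|\tau_e|^2/\rho$, and identify points with $|z_e|,|z'_e|<\rho$ when
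\[
z_ez_e'=-\tau_e^2 .
\]
The result is a connected Riemann surface $M_t$ of genus $|E|-n$ with $n+1$ punctures. The circles $|z_e|=|z_e'|=|\tau_e|$ cut $M_t$ into closed domains $\Omega_j\subset\C_j$. On $\Omega_j$, we let $d$ be the distance to the set of points $a_e$ or $b_e$ of that level, and sums over $e$ run over the necks attached to that level. The letters $u$ and $v$ always denote an even and an odd level.

A \emph{spinor} is a collection $s=(s^j)$ of holomorphic functions on the perforated planes such that
\begin{equation}\label{trans}
s^{u(e)}=\frac{\tau_e}{z_e}\,s^{v(e)}
\end{equation}
at identified points. As $dz_e'=(\tau_e/z_e)^2dz_e$, the product of two spinors with $dw$ is a holomorphic one-form on $M_t$.

\begin{assertion}\label{as1}
For $t$ small there are spinors $s_1,s_2$, which depend continuously on the parameters and satisfy $s_i(\ov w)=\ov{s_i(w)}$, such that
\begin{equation}\label{est}
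\begin{aligned}
s_1&=1+O(t^2/d), & s_2&=\sum_e\frac{\tau_e}{z_e}+O(t^3/d) &&\mbox{on }\Omega_u,\\
s_2&=1+O(t^2/d), & s_1&=-\sum_e\frac{\tau_e}{z'_e}+O(t^3/d) &&\mbox{on }\Omega_v.
\end{aligned}
\end{equation}
On the annulus $|z_e|,|z_e'|<\rho$ one has
\begin{equation}\label{neck}
s_1^{u(e)}=\Gamma_1(z_e,z_e'),\qquad s_2^{u(e)}=\frac{\tau_e}{z_e}\,\Gamma_2(z_e,z_e'),
\end{equation}
where the $\Gamma_i$ are holomorphic and uniformly bounded on the bidisk of radius $2\rho$, and $\Gamma_i(0,0)=1+O(t^2)$.
\end{assertion}

\noindent{\it Proof of the assertion.}
Given $\lambda,\lambda'\in\{0,1\}$, we look for a spinor of the form
\[
s^u=\lambda+\sum_eP_e(z_e),\qquad s^v=\lambda'+\sum_eP'_e(z'_e),
\]
with $P_e,P'_e$ in the Banach space of bounded holomorphic functions on $\{|z|>\rho\}$ that vanish at infinity. (In this proof primes do not denote derivatives.) The functions
\[
R_e(z_e)=s^{u(e)}-P_e(z_e),\qquad R'_e(z_e')=s^{v(e)}-P'_e(z_e')
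\]
are holomorphic on the disk of radius $2\rho$, and they are bounded affine functions of the unknowns. Consider the linear system
\begin{equation}\label{fix}
P_e(z)=\frac{\tau_e}{z}\,R'_e\Big(-\frac{\tau_e^2}{z}\Big),\qquad
P'_e(z)=-\frac{\tau_e}{z}\,R_e\Big(-\frac{\tau_e^2}{z}\Big).
\end{equation}
Its right-hand side is a contraction with Lipschitz constant $O(t)$. So there is a unique solution, which has norm $O(t)$ and is continuous in the parameters. By uniqueness it has the stated symmetry. Formulas~\eqref{fix} extend $P_e,P_e'$ to $|z|>|\tau_e|^2/\rho$, and at identified points they give
\[
\frac{\tau_e}{z_e}\,\big(P_e'+R_e'\big)=R_e+P_e,
\]
which is~\eqref{trans}.

Let $s_1$ correspond to $(\lambda,\lambda')=(1,0)$. For this spinor $R'_e=O(t)$. Using~\eqref{fix}, we obtain in turn
\[
P_e=O(t^2/|z|),\qquad R_e=1+O(t^2),\qquad P_e'=-\frac{\tau_e}{z}\,(1+O(t^2)).
\]
This proves~\eqref{est} for $s_1$, and~\eqref{neck} holds with $\Gamma_1=R_e(z_e)-z_e'R_e'(z_e')/\tau_e$. The spinor $s_2$ corresponds to $(\lambda,\lambda')=(0,1)$ and is treated in the same way, with $\Gamma_2=R'_e(z'_e)+z_eR_e(z_e)/\tau_e$.\hfill$\Box$

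\medskip
Since $d\geq\min_e|\tau_e|$ on every $\Omega_j$, it follows from~\eqref{est} that $s_1$ and $s_2$ have no common zeros for $t$ small. Let $\omega_1,\omega_2,\omega_3$ be the associated one-forms.

\begin{assertion}\label{as2}
For $t$ small, the parameters can be chosen so that~\eqref{weier} has a single-valued solution $X$ on $M_t$, and so that they tend to their central value as $t\to0$.
\end{assertion}

\noindent{\it Proof of the assertion.}
Define
\[
\nu_{i,e}=\frac1{2\pi \mathrm{i}}\int_{|z_e|=\rho}\omega_i=-\frac1{2\pi \mathrm{i}}\int_{|z'_e|=\rho}\omega_i .
\]
By~\eqref{est}, we have $\nu_{3,e}=\tau_e+O(t^3)$ and
\[
\nu_{1,e}=-2t^2\!\!\sum_{\substack{e'\neq e\\ v(e')=v(e)}}\!\!\frac{\kappa_e\kappa_{e'}}{b_e-b_{e'}}+O(t^4),\qquad
\nu_{2,e}=2t^2\!\!\sum_{\substack{e'\neq e\\ u(e')=u(e)}}\!\!\frac{\kappa_e\kappa_{e'}}{a_e-a_{e'}}+O(t^4).
\]
The form $\omega_1$ is regular at infinity on the odd levels, and $\omega_2$ is regular at infinity on the even ones. Hence
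\begin{equation}\label{res}
\sum_{v(e)=v}\nu_{1,e}=0,\qquad\sum_{u(e)=u}\nu_{2,e}=0\qquad\mbox{for all }u,v.
\end{equation}

The forms $\omega_i-\sum_e\nu_{i,e}\,dz_e/z_e$ on $\Omega_u$ and $\omega_i+\sum_e\nu_{i,e}\,dz'_e/z'_e$ on $\Omega_v$ have no periods. Let $H_i$ be their primitives without constant term at infinity. We integrate~\eqref{est} from infinity, where the error terms decay like $|w|^{-2}$ because they have no residue. This gives, on $\Omega_u$,
\[
H_1=w+O(t),\qquad H_2=O(t),\qquad H_3=O(t^2).
\]
The same estimates hold on $\Omega_v$ with $H_1$ and $H_2$ interchanged. Put $h_j=4t\log(1/t)\beta_j$, and define $X^j\colon\Omega_j\to\R^3$ by
\begin{align*}
X^u&=\big(H_1-\ov{H_2},\ h_u+2\re H_3\big)+2\sum_e(\nu_{1,e},\re\nu_{3,e})\log|z_e|,\\
X^v&=\big(H_1-\ov{H_2},\ h_v+2\re H_3\big)-2\sum_e(\nu_{1,e},\re\nu_{3,e})\log|z'_e|.
\end{align*}
Let $(\xi_e,\eta_e)\in\C\times\R$ be the value of $X^{u(e)}-X^{v(e)}$ at the point $z_e=\tau_e$, $z_e'=-\tau_e$, and consider
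\[
\Phi_t(a,b,\kappa,\beta)=\left(\xi_e,\ \ \frac{\eta_e}{4t\log(1/t)}-\mathrm{i}\,\frac{\im\nu_{3,e}}{t},\ \ \frac{\nu_{2,e}+\ov{\nu_{1,e}}}{2t^2}\right)_{e\in E}.
\]
Suppose that $\Phi_t=0$. Then $\nu_{1,e}=-\ov{\nu_{2,e}}$ and $\nu_{3,e}$ is real, so every $X^j$ solves~\eqref{weier}. Moreover, $X^{u(e)}$ and $X^{v(e)}$ agree at one point of their common boundary circle, hence along all of it. Thus it suffices to find zeros of $\Phi_t$.

The map $\Phi_t$ is continuous. By the symmetry of the spinors and~\eqref{res}, it takes values in $\cS\times\cS\times\cS_0$. The estimates above give
\[
\xi_e=a_e+\ov{b_e}+O(t),\qquad \eta_e=h_{u(e)}-h_{v(e)}-4t\log(1/t)\re\kappa_e+O(t).
\]
Therefore $\Phi_t$ converges uniformly, as $t\to0$, to the smooth map $\Phi_0$ with components
\[
a_e+\ov{b_e},\qquad\beta_{u(e)}-\beta_{v(e)}-\kappa_e,\qquad
\sum_{\substack{e'\neq e\\ u(e')=u(e)}}\frac{\kappa_e\kappa_{e'}}{a_e-a_{e'}}-\sum_{\substack{e'\neq e\\ v(e')=v(e)}}\frac{\ov{\kappa_e}\,\ov{\kappa_{e'}}}{\ov{b_e}-\ov{b_{e'}}}.
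\]
The first two components can be used as coordinates in place of $b$ and $\kappa$. Where they vanish, the third one equals $F_e(a,\beta)$. As the configuration is balanced and non-degenerate, $\Phi_0$ vanishes and is a submersion at the central value.

Choose an affine subspace through the central value on which $d\Phi_0$ is an isomorphism. On every sufficiently small ball of this subspace around the central value, $\Phi_0$ has degree $\pm1$ with respect to the origin. By uniform convergence so does $\Phi_t$ for $t$ small, and then $\Phi_t$ has a zero in that ball.\hfill$\Box$

\medskip
From now on the parameters are those of Assertion~\ref{as2}. By~\eqref{est}, the immersion $X$ is complete and $G$ extends meromorphically to the punctures, with values $0$ and $\infty$. Hence $X$ has finite total curvature and horizontal ends. By~\eqref{res} and the relation $\nu_{1,e}=-\ov{\nu_{2,e}}$, the numbers $\nu_{1,e}$ add up to zero on each level. It follows that, uniformly,
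\begin{equation}\label{hor}
X_h=w+O(t)\ \mbox{ on }\Omega_u,\qquad X_h=-\ov w+O(t)\ \mbox{ on }\Omega_v .
\end{equation}
For $r\in(0,\rho/3)$ to be chosen, let
\[
S_j=\Omega_j\cap\{d\geq r/4\},\qquad A_e(r)=\{|z_e|\leq r,\ |z_e'|\leq r\},\qquad A_e=A_e(r).
\]
Item~3 follows from~\eqref{hor}.

On $S_j$, estimates~\eqref{est} and~\eqref{hor} show that $X_h$ is uniformly $C^1$-close to an isometry of the plane. So $S_j$ is embedded as the graph of a function $\phi_j$, over the exterior of curves that are close to the circles of radius $r/4$ around the positions of the necks of level $j$. The formulas for $X^j$ give
\[
\phi_j(x)=h_j+\alpha_j\log(1+|x|)+O(t),\qquad\alpha_j=2(-1)^j\sum_e\nu_{3,e}=2t(Q_j+o(1)).
\]
The $\alpha_j$ increase with $j$, and $(h_{j+1}-h_j)/t\to+\infty$. Thus the graphs are disjoint and ordered, which proves item~1. We also note that if $j\notin\{u(e),v(e)\}$, then
\begin{equation}\label{grad}
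|\nabla\phi_j|\leq Ct\qquad\mbox{on }\{|x-p_e|\leq\rho\},
\end{equation}
with $C$ independent of $r$ and $t$.

We next study the necks. Let $\zeta=\log z_e$. By~\eqref{neck}, if $r$ is small and then $t$ is small, on $A_e(3r)$ we have
\begin{equation}\label{cat}
\omega_3=tc_e(1+\theta_1)\,d\zeta,\qquad\frac{dG}{G}=-(1+\theta_2)\,d\zeta,\qquad|\theta_1|,|\theta_2|\leq\frac1{100},
\end{equation}
and $|dX_h|\leq2(|z_e|+|z'_e|)\,|d\zeta|$. Hence $x_3$ is strictly monotone along the radial lines, with $|\partial x_3/\partial\re\zeta|\geq t|c_e|$, while its oscillation on each circle $|z_e|=\mbox{const}$ is less than $t|c_e|/10$. Therefore, the level set of $x_3$ in $A_e(3r)$ through any point of $A_e$ is a closed curve that meets each radial line exactly once.

Along such a curve, write $\omega_3=\mathrm{i}\,d\sigma$ with $\sigma$ real. Then~\eqref{weier} gives
\[
dX_h=\mathrm{i}\,\ov G\,(1+|G|^{-2})\,d\sigma,\qquad\frac{d\arg G}{d\sigma}=\re\frac{dG}{G\,\omega_3}.
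\]
By~\eqref{cat}, the last expression never vanishes and $G$ has winding number $\pm1$ along the curve. So the image of the curve is locally strictly convex with rotation index $\pm1$, that is, it is a simple convex curve. Since distinct level curves lie at distinct heights, $X$ is injective on $A_e$. On the two components of $A_e\setminus A_e(r/4)$, the function $y$ tends to $\beta_{u(e)}$ and to $\beta_{v(e)}$ by item~1. Together with the radial monotonicity and~\eqref{hor}, this proves item~2.

By items~1, 2 and~3, two distinct points can have the same image only if one lies in some $A_e$ and the other in some $S_j$ with $\beta_j$ interior to $I_e$. Fix such a pair $(e,j)$ and consider the function $\psi=x_3-\phi_j\circ X_h$ on $A_e$. By~\eqref{grad} we have $|d(\phi_j\circ X_h)|\leq4Crt\,|d\zeta|$. If we choose $r$ with $4Cr<\min_e|c_e|$, then the radial derivative of $\psi$ never vanishes. Also, $\psi$ has opposite signs on the two components of $\partial A_e$. Hence $\psi^{-1}(0)$ is a single smooth closed curve, along which the intersection is transverse. Curves that belong to different pairs $(e,j)$ are disjoint by item~1 and~\eqref{hor}. This proves item~4 and the theorem.
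\end{proof}

\section{The proof of Theorem~\ref{thm1}.}

Fix $g\geq1$ and an even integer $k\geq6$. Let $n=k-1$, so that $n$ is odd and $n\geq5$.

\subsection{Sketch of the argument.}

Two necks attached to a common level repel each other if they leave it on the same side, and attract each other otherwise. In a chain with one neck between each pair of consecutive levels, as in a Riemann minimal example, the interior necks can be balanced, but the first and the last one are pulled inwards. We add one more neck, the \emph{tube}, which joins level $0$ to level $n$. It interacts only with the first and the last neck, and it pushes both of them outwards.

The size of the tube is dictated by the total height of the chain, and this leaves one scalar equation. We solve it by adjusting the sizes of the first and the last neck. The tube gives genus one, and we reach genus $g$ by splitting the third neck into $g$ necks. We then check that the configuration is non-degenerate, perturb it so that its growths become strictly increasing, and apply Theorem~\ref{glue}. The manifold $W$ will be a domain of $\R^3$ with the solid tube attached to it as a handle.

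\subsection{The configuration.}

For $1\leq i\leq n$, join the levels $i-1$ and $i$ by $m_i$ necks, where $m_3=g$ and $m_i=1$ otherwise. Join the levels $0$ and $n$ by the tube, which is allowed because $n$ is odd. Then $|E|=n+g$, and so $|E|-n=g$.

We describe the heights by $\beta_0=0$ and the positive numbers $f_i=m_i(\beta_i-\beta_{i-1})$. The unsigned size of the tube is
\[
\ell=\beta_n=\sum_{i=1}^n\frac{f_i}{m_i},
\]
and the growths are
\begin{equation}\label{growth}
Q_0=-f_1-\ell,\qquad Q_j=f_j-f_{j+1}\quad(1\leq j\leq n-1),\qquad Q_n=f_n+\ell .
\end{equation}
For $i\neq3$, the neck between the levels $i-1$ and $i$ has a real position $p_i$. The tube has a real position $p_*$. The positions $q_1,\dots,q_g$ of the necks between the levels $2$ and $3$ are permuted by complex conjugation. Define
\begin{gather*}
T_0=\frac{\ell f_1}{p_*-p_1},\qquad T_n=\frac{\ell f_n}{p_n-p_*},\qquad
T_i=\frac{f_if_{i+1}}{p_{i+1}-p_i}\quad(1\leq i\leq n-1,\ i\neq2,3),\\
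T_2=\frac{f_2f_3}{g}\sum_{a=1}^g\frac1{q_a-p_2},\qquad T_3=\frac{f_3f_4}{g}\sum_{a=1}^g\frac1{p_4-q_a}.
\end{gather*}
The signed size of a neck between the levels $i-1$ and $i$ is $(-1)^if_i/m_i$, and that of the tube is $-\ell$. Hence the forces are as follows.
\begin{enumerate}[({A}1)]
\item The force on $p_i$, $i\neq3$, is $T_i-T_{i-1}$, and the force on the tube is $T_0-T_n$.
\item The force on $q_a$ is
\[
\frac{2f_3^2}{g^2}\sum_{b\neq a}\frac1{q_a-q_b}-\frac{f_3}{g}\left(\frac{f_2}{q_a-p_2}+\frac{f_4}{q_a-p_4}\right).
\]
\end{enumerate}

We now choose the values. Let
\[
L=\frac{g+1}{2g},\qquad N=n-4+\frac1g>0,
\]
and let $\mu\in(0,1)$ be the positive root of $\mu^2+N\mu=N$. For a small $\ve\in(0,\mu)$, take
\[
f_1=\ve,\qquad f_2=\dots=f_{n-1}=1,\qquad f_n=\mu-\ve ,
\]
so that $\ell=\mu+N+1$. The real positions are
\begin{gather*}
p_1=-L-\ve,\qquad p_2=-L,\qquad p_i=L+i-4\quad(4\leq i\leq n-1),\\
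p_n=p_{n-1}+f_n,\qquad p_*=p_1+\ell\ve ,
\end{gather*}
and the $q_a=\mathrm{i}L\cot\frac{\pi a}{g+1}$, $1\leq a\leq g$, are the zeros of the polynomial
\[
P(z)=(z+L)^{g+1}-(z-L)^{g+1}.
\]
We fix $\ve$ so small that $p_*=-L+(\ell-1)\ve$ lies in $(-L,0)$. Then all the positions are distinct.

\begin{lemma}\label{bal}
This symmetric configuration is balanced, and $T_0=\dots=T_n=1$.
\end{lemma}

\begin{proof}
Consider the operator
\[
\mathcal{D}=(z^2-L^2)\frac{d^2}{dz^2}-2gz\frac{d}{dz}+g(g+1).
\]
Since $2\sum_{b\neq a}(q_a-q_b)^{-1}=P''(q_a)/P'(q_a)$, the force in (A2) equals
\begin{equation}\label{block}
\frac{(\mathcal{D}P)(q_a)}{g^2\,(q_a^2-L^2)\,P'(q_a)}.
\end{equation}
Direct substitution shows that $\mathcal{D}$ annihilates both $(z+L)^{g+1}$ and $(z-L)^{g+1}$, so these forces vanish. Next,
\[
T_2=-\frac{P'(-L)}{gP(-L)}=\frac{g+1}{2gL}=1,\qquad T_3=\frac{P'(L)}{gP(L)}=1.
\]
The remaining $T_i$ with $i<n$ equal $1$ by the choice of the positions. Finally, $p_{n-1}-p_2=N$, and the equation that defines $\mu$ gives
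\[
p_n-p_1=N+\mu=\mu(\mu+N+1)=\ell(f_1+f_n).
\]
Hence $p_n-p_*=\ell f_n$, that is, $T_n=1$. The forces in (A1) therefore vanish as well.
\end{proof}

\subsection{Non-degeneracy and the order of the ends.}

\begin{lemma}\label{nondeg}
Keep $f_1,\dots,f_{n-1}$ fixed, and view $F$ as a function of the positions and of $f_n$, with values in $\cS_0$. This function is a submersion at the configuration of Lemma~\ref{bal}.
\end{lemma}

\begin{proof}
The domain has dimension $|E|+1$ and $\cS_0$ has dimension $|E|-1$. So it suffices to show that the kernel of the differential has dimension two. The kernel contains the real translation of all the positions. It also contains their dilation, because $F$ vanishes and is homogeneous in the positions. Let a dot denote the derivative along a vector in the kernel. After subtracting a translation and a dilation we may assume that $\dot p_2=\dot p_4=0$, and we must prove that the vector is zero.

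Formula~\eqref{block} is valid for arbitrary $q_a$, if $P$ denotes the polynomial with these zeros and with a fixed leading coefficient. As $\mathcal{D}P=0$ at our configuration, differentiating~\eqref{block} shows that $\mathcal{D}\dot P$ vanishes at the $g$ points $q_a$. Its degree is less than $g$, so $\mathcal{D}\dot P=0$. On the other hand,
\[
\mathcal{D}z^j=(j-g)(j-g-1)z^j+\mbox{terms of lower degree},
\]
so $\mathcal{D}$ is injective on polynomials of degree less than $g$. Thus $\dot P=0$, and $\dot q_a=0$ for all $a$.

It follows that $\dot T_2=\dot T_3=0$, and then (A1) gives $\dot T_i=0$ for every $i$. Recall that $T_i=1$ and note that $\dot\ell=\dot f_n$. The equations with $1\leq i\leq n-1$ give
\[
\dot p_1=0,\qquad\dot p_4=\dots=\dot p_{n-1}=0,\qquad\dot p_n=\dot f_n,
\]
and those with $i=0$ and $i=n$ give
\[
\dot p_*=f_1\dot f_n,\qquad\dot p_n-\dot p_*=(\ell+f_n)\dot f_n .
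\]
Therefore $\dot f_n=(\ell+\mu)\dot f_n$. Since $\ell>1$, we conclude that $\dot f_n=0$, and so $\dot p_n=\dot p_*=0$.
\end{proof}

By~\eqref{growth}, the growths of our configuration are
\[
-\ell-\ve\ <\ \ve-1\ <\ Q_2=\dots=Q_{n-2}=0\ <\ 1-f_n\ <\ \ell+f_n .
\]
To separate the equal ones, take $\delta>0$ small and replace $f_i$ by $1-\delta i^2$ for $2\leq i\leq n-1$. By Lemma~\ref{nondeg} and the implicit function theorem, we can change $f_n$ and the positions slightly so that the configuration remains symmetric, balanced and non-degenerate. The strict inequalities above persist, and now $Q_j=\delta(2j+1)$ for $2\leq j\leq n-2$. Hence $Q_0<\dots<Q_n$.

\subsection{The immersed three-manifold.}

Apply Theorem~\ref{glue} to this last configuration, and let $M=M_t$ with $t$ small. Then $M$ has genus $g$ and $k$ horizontal ends with distinct logarithmic growths, which is item~1 of Theorem~\ref{thm1}. The tube is the only neck that joins non-consecutive levels, and it passes the $n-1=k-2$ levels $1,\dots,n-1$. So item~2 follows from item~4 of Theorem~\ref{glue}.

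Let $A_*$ and $Z_*$ be the annulus and the cylinder of the tube. Fix $y_-\in(\beta_0,\beta_1)$ and $y_+\in(\beta_{n-1},\beta_n)$, and put
\[
T=A_*\cap\{y_-\leq y\leq y_+\}.
\]
For $t$ small, $X(T)$ is an embedded annulus in $Z_*$ which is foliated by horizontal convex curves, and every double point of $X$ has one of its two preimages in the interior of $T$. This proves item~3 of Theorem~\ref{thm1}.

It remains to show that $X$ is almost embedded. Let $V\subset Z_*$ be the compact solid tube formed by the planar convex disks bounded by the level curves of $X(T)$, and let $D_-$ and $D_+$ be its bottom and top faces. By Theorem~\ref{glue}, the surface $X(M)$ meets $Z_*\cap\{y=y_\pm\}$ only along $\partial D_\pm$. Hence
\[
M'=X(M\setminus T)\cup D_-\cup D_+
\]
is a properly embedded, piecewise smooth surface without boundary. It is connected, because the chain of necks joins all the levels. So $M'$ divides $\R^3$ into two components.

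A vertical line that avoids the interiors of the cylinders $Z_e$ crosses $M'$ exactly $k$ times, at points of $S_0,\dots,S_n$ in this order. Let $W_0$ be the closure of the component that contains the points of such lines below $S_0$. Since $k$ is even, $W_0$ also contains the points above $S_n$. It contains neither the points between $S_0$ and $S_1$ nor those between $S_{n-1}$ and $S_n$.

The part of $Z_*$ that lies strictly above the plane $\{y=y_-\}$ and strictly below the graph $X(S_1)$ is connected and disjoint from $M'$. It contains points of $\partial Z_*$ between $S_0$ and $S_1$, so it is disjoint from $W_0$. Thus $W_0$ lies on the lower side of $D_-$. In the same way, $W_0$ lies on the upper side of $D_+$.

Let $W$ be obtained from the disjoint union of $W_0$ and $V$ by identifying the two copies of $D_-$ and the two copies of $D_+$. Near each of these disks, $W_0$ and $V$ lie on opposite sides of the disk, and their union is a domain bounded by an embedded piece of $X(M)$. Therefore $W$ is a smooth three-manifold with boundary $M$, and the inclusions of $W_0$ and $V$ in $\R^3$ define an immersion $W\to\R^3$ that extends $X$. This immersion is proper, because $W_0$ is closed and $V$ is compact, and it is injective outside $V$. This completes the proof of Theorem~\ref{thm1}.\hfill$\Box$

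\begin{remark}
The proof of the bound in~\cite{mpr} first finds many almost catenoidal necks in a surface with many ends. It then uses both components of the complement to show that many of these necks separate the surface, so that their fluxes are vertical. Our examples show that this second step fails for almost embedded surfaces: $M$ contains $g+k-1$ almost catenoidal necks, and none of them separates it.
\end{remark}

\end{document}
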